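\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Bipartizing fullerenes by shortening odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski proved that every $n$-vertex fullerene graph has a set of
$O(\sqrt{n})$ edges whose deletion leaves a bipartite graph. We give a short self-contained proof,
with the explicit bound $11\sqrt{2n}$.
\end{abstract}

\section{Introduction}

A {\em fullerene} is a molecule whose carbon atoms form a closed cage of five- and six-membered rings.
The first one, $C_{60}$, was observed by Kroto et al.~\cite{KHBCS} in 1985.
The bonds of such a molecule are described by a {\em fullerene graph}: a simple, connected, bridgeless
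cubic graph drawn on the sphere so that each face has length $5$ or $6$.
The number of $5$-faces is always twelve, by Euler's formula.

Do\v{s}li\'c~\cite{D} proposed to relate the stability of the molecule to how nearly bipartite its graph is.
One measure of this is the least number $b(H)$ of edges that must be deleted from a graph $H$ to destroy
all its odd cycles. For a plane graph, Hadlock~\cite{H} showed that finding $b(H)$ amounts to pairing
up the odd faces by paths of minimum total length in the dual.
Do\v{s}li\'c and Vuki\v{c}evi\'c~\cite{DV} found infinitely many fullerene graphs with $b(H)=\sqrt{12n/5}$,
where $n=|V(H)|$, and conjectured that this value is never exceeded.
The correct order of magnitude was established by Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski~\cite{DLS}:

\begin{theorem}\label{thm-dls}
Fullerene graphs $H$ with $n$ vertices satisfy $b(H)=O(\sqrt{n})$.
\end{theorem}

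Their proof gives $b(H)\le\sqrt{3087n/2}+98$. It peels layers of faces from a patch of the graph, and needs a
case analysis of the ways in which the patch can split or degenerate.
Faria, Klein and Stehl\'{\i}k~\cite{FKS} then proved the conjecture itself, and Nicodemos and
Stehl\'{\i}k~\cite{NS} extended it to $3$-connected cubic plane graphs with faces of length at most $6$.
Both of these proofs analyze an optimal laminar packing of $T$-cuts in a refinement of the dual. They rely on
a min-max theorem of Seymour~\cite{S} and on an isoperimetric inequality of Justus~\cite{J}.

The purpose of this note is to prove Theorem~\ref{thm-dls} without any of these tools, in the following form.

\begin{theorem}\label{thm-main}
Every fullerene graph $H$ with $n$ vertices satisfies $b(H)\le 11\sqrt{2n}$.
\end{theorem}

The simplification comes from a parity observation (Lemma~\ref{lemma-long}). The edges leaving an induced odd
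cycle cannot be divided equally between its two sides. If the cycle meets only $6$-faces, then pushing it
towards the side with fewer of these edges gives a shorter odd closed walk. This walk may run into itself,
but that does no harm, since every odd closed walk contains an odd cycle.

The rest of the argument uses known ideas. Following the length of a cycle from one layer to the next,
summing the lengths to get a quadratic lower bound on $n$, and forming a graph of nearby $5$-faces all
come from~\cite{DLS}. The edge sets in Lemma~\ref{lemma-close} are dual to the layers of a moat, as used
in~\cite{FKS}. Deleting edges along dual paths goes back to~\cite{H}.

\section{Proof of Theorem~\ref{thm-main}}

Fix a fullerene graph $H$ with $n$ vertices. Two faces are {\em adjacent} if they share an edge,
and distances between faces are measured in the dual of $H$. As $H$ is cubic and bridgeless, each face is
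bounded by a cycle, and the three faces at each vertex are distinct and pairwise adjacent.

For a set $X$ of faces, let $\partial X$ be the set of edges incident with exactly one face of $X$.
The sum of the lengths of the faces in $X$ counts each edge of $\partial X$ once, and every other edge twice
or not at all. Hence
\begin{equation}\label{eq-parity}
\text{$|\partial X|$ is odd if and only if $X$ contains an odd number of $5$-faces.}
\end{equation}

For an integer $r\ge 0$, call a vertex {\em $r$-remote} if each of its three faces is at distance at least $r$
from every $5$-face. Let $H_r$ be the subgraph of $H$ induced by the $r$-remote vertices.

\begin{lemma}\label{lemma-long}
Every odd cycle in $H_r$ has length at least $2r+1$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $r\ge 1$, let $C$ be a shortest odd cycle in $H_r$,
and let $\ell$ be its length. All faces incident with vertices of $C$ are $6$-faces.
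Moreover, $C$ has no chord in $H$, since a chord would belong to $H_r$ and give a shorter odd cycle there.
So exactly $\ell$ edges leave $C$, one at each vertex. As $\ell$ is odd, one of the two sides of $C$ contains
$k\le(\ell-1)/2$ of these edges; call this side the interior. If $k=0$, the interior would be a face of odd
length, and if $k=1$, the single edge would be a bridge. Thus $k\ge 2$.

Let these $k$ edges be $v_1w_1,\ldots,v_kw_k$, where $v_1,\ldots,v_k$ appear on $C$ in this order and
indices are taken modulo $k$. The vertices $v_i$ cut $C$ into paths $A_1,\ldots,A_k$, where $A_i$ runs from
$v_i$ to $v_{i+1}$; let $\ell_i$ be the length of $A_i$. No edge enters the interior from an inner vertex of
$A_i$. Therefore $w_iv_i$, the edges of $A_i$ and $v_{i+1}w_{i+1}$ are $\ell_i+2$ distinct consecutive edges
of a $6$-face $f_i$. The other $4-\ell_i$ edges of $f_i$ form a path $B_i$ from $w_i$ to $w_{i+1}$
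(a single vertex if $\ell_i=4$).

The face $f_i$ is at distance at least $r$ from every $5$-face, and each face at a vertex of $B_i$ is equal or
adjacent to $f_i$. Hence $B_1B_2\ldots B_k$ is a closed walk in $H_{r-1}$. Its length is
\[
\sum_{i=1}^k(4-\ell_i)=4k-\ell,
\]
which is odd and at most $\ell-2$. So $H_{r-1}$ contains an odd cycle of length at most $\ell-2$,
and the induction hypothesis gives $\ell-2\ge 2r-1$.
\end{proof}

\begin{lemma}\label{lemma-close}
Let $P$ be a set of $5$-faces with $|P|$ odd. Then some $5$-face outside $P$ is at distance at most
$\sqrt{2n}$ from a face of $P$.
\end{lemma}
\begin{proof}
For a face $f$, let $h(f)$ be the distance from $f$ to the nearest face of $P$. Since twelve is even,
there is a $5$-face outside $P$; let $d$ be the least value of $h$ on such a face.

For $0\le i\le d-1$, let $X_i$ be the set of faces $f$ with $h(f)\le i$. The $5$-faces in $X_i$ are exactly
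those of $P$, so $|\partial X_i|$ is odd by~\eqref{eq-parity}. Each vertex is incident with zero or two edges
of $\partial X_i$. Thus $\partial X_i$ forms a union of disjoint cycles, and one of them, say $C_i$, is odd.

The three faces at a vertex of $C_i$ are pairwise adjacent, and some but not all of them lie in $X_i$.
Hence the set of values of $h$ on these faces is exactly $\{i,i+1\}$. In particular, the cycles
$C_0,\ldots,C_{d-1}$ are vertex-disjoint. Furthermore, these faces are at distance at least $i$ from the faces
of $P$ and, by the triangle inequality, at least $d-1-i$ from the other $5$-faces. So $C_i$ lies in
$H_{\min(i,d-1-i)}$, and Lemma~\ref{lemma-long} yields
\[
n\ge\sum_{i=0}^{d-1}\bigl(2\min(i,d-1-i)+1\bigr)=\lceil d/2\rceil^2+\lfloor d/2\rfloor^2\ge d^2/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $K$ be the graph on the twelve $5$-faces in which two faces are joined if their distance is at most
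$\sqrt{2n}$. Let $F$ consist of a spanning tree of each component of $K$. For each of the at most eleven
edges of $F$, choose a shortest path between its ends in the dual of $H$. Let $S$ be the set of edges of $H$
crossed by the chosen paths, so that $|S|\le 11\sqrt{2n}$.

Consider any odd cycle $C$ of $H$, and let $P$ be the set of $5$-faces on one side of $C$.
By~\eqref{eq-parity}, applied to the set of all faces on that side, $|P|$ is odd.
By Lemma~\ref{lemma-close}, some edge of $K$ has exactly one end in $P$, and hence so does some edge of $F$.
The path chosen for the latter edge must cross $C$, so $C$ contains an edge of $S$.
Therefore $H-S$ is bipartite.
\end{proof}

The constant $11\sqrt{2}\approx 15.56$ is smaller than the constant $\sqrt{3087/2}\approx 39.29$
of~\cite{DLS}, but the argument does not recover the optimal value $\sqrt{12/5}$ of~\cite{FKS}.
On the other hand, it needs no upper bound on the lengths of the faces. Let $H$ be any simple $2$-connected
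cubic plane graph with $n$ vertices and $q$ faces of length other than $6$. Let these $q$ faces play the role
of the $5$-faces, and replace the parity of the size of a set of such faces by the parity of their total
length. The total length of all $q$ of them is even, so the same proof gives $b(H)\le(q-1)\sqrt{2n}$.

\end{document}
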